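\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\sub}[1]{\par\smallskip\noindent\textit{#1}}

\title{How many double squares can a string contain?\\ One for every three letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An FS-double square is a pair of squares whose rightmost occurrences in a string start at the same position. Deza, Franek and Thierry showed that a string of length $n$ has at most $\lfloor 5n/6\rfloor$ of them. The constant was lowered to $1/2$ by Thierry, and this value also follows from the theorem of Brlek and Li on distinct squares. We show that a string of length $n\ge7$ contains at most $\lfloor (n-7)/3\rfloor$ FS-double squares. We also construct binary strings containing $n/3-O(\sqrt{n\log n})$ of them. Thus the optimal constant is $1/3$ over every alphabet with at least two letters.
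\end{abstract}

\section{Introduction}

A square is a string $u^2=uu$ with $u$ non-empty. Fraenkel and Simpson~\cite{FS} proved in 1998 that at most two squares have their rightmost occurrence starting at a given position, and deduced that a string of length $n$ has at most $2n$ distinct squares. Two rightmost squares with a common start form an \emph{FS-double square}. We write $\delta(w)$ for the number of FS-double squares of a string $w$.

Ilie~\cite{I} and Lam~\cite{Lam} improved the bound $2n$ by bounding $\delta(w)$. Deza, Franek and Thierry~\cite{DFT} obtained $\delta(w)\le\lfloor5n/6\rfloor$, and a preprint of Thierry~\cite{T20} gives $\delta(w)\le n/2$. Using Rauzy graphs, Brlek and Li~\cite{BL} then proved that a string with $\sigma$ distinct letters has at most $n-\sigma$ distinct squares, and they obtained the bound $n-\Theta(\log n)$ in~\cite{BL2}. Halving these bounds again gives the constant $1/2$ for $\delta(w)$. In the other direction, Blanchet-Sadri and Osborne~\cite{BO} constructed strings of length $7k+3$ that begin with $k$ FS-double squares. Patawar and Kapoor~\cite{PK} showed that a sequence of FS-double squares at consecutive positions has length at most $n/7$.

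We close the gap between the constants $1/7$ and $1/2$ by proving that, for $n\ge7$,
\[
\frac n3-O\bigl(\sqrt{n\log n}\,\bigr)\ \le\ \max_{|w|=n}\delta(w)\ \le\ \frac{n-7}{3}.
\]
The second-order term remains open.

The plan of the upper bound comes from~\cite{DFT}: classify the \emph{mates} of a double square, group double squares into \emph{families}, and argue by induction. The boundaries we attach to a double square are those of Thierry's core of the interrupt~\cite{T14}, and our $\eta$-mates are a variant of those in~\cite{T20}. Our classification and our induction are different. We scan the string from left to right and reserve three positions for each FS-double square. The only results used without proof are the periodicity lemma of Fine and Wilf, the theorem of Fraenkel and Simpson just quoted, and the factorization of a double square in Lemma~\ref{fact}.

\section{Combinatorics of double squares}

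\subsection{Preliminaries}

We fix a string $w=w[0]\cdots w[n-1]$. The interval $[x,y)$ consists of the positions $x,\dots,y-1$, and we also use it for the factor at these positions. We say that a shift $q>0$ \emph{holds at} $x$ if $x+q<n$ and $w[x]=w[x+q]$. Otherwise it \emph{fails at} $x$. Thus $[x,y)$ has period $q$ when $q$ holds on $[x,y-q)$. A string is \emph{primitive} if it is not a power of a shorter string.

\begin{definition}
A \emph{stretch} of period $p$ is an interval $[x,y)$ of length at least $p$ that has period $p$ and whose factors of length $p$ are primitive. It is \emph{right-closed} if $p$ fails at $y-p$, \emph{left-closed} if $p$ fails at $x-1$, and \emph{closed} if it is both. Two stretches of the same period \emph{merge} if their union is a stretch of that period. A shift $q$ \emph{links} a stretch $S$ to a stretch $T$ of the same period $p$ if $q$ holds at $p$ consecutive positions of $S\cap(T-q)$.
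\end{definition}

A stretch that merges with a closed stretch is contained in it. The next two lemmas are standard, and we use them throughout, often without reference.

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{fw}
If two intervals of periods $q$ and $r$ share at least $q+r-\gcd(q,r)$ positions, then their union has period $\gcd(q,r)$. In particular, if a stretch of period $p$ shares $p+q-1$ positions with an interval of period $q$, then $p$ divides $q$. Stretches of periods $p$ and $p'$ merge as soon as they share $p+p'-1$ positions, or $p$ positions when $p=p'$.
\end{lemma}

\begin{lemma}[Synchronization]\label{sync}
Let $S=[x_1,x_2)$ and $T=[y_1,y_2)$ be stretches of period $p$.
\begin{itemize}
\item[(a)] Suppose that $q$ links $S$ to $T$. Then $q$ holds on all of $S\cap(T-q)$, and every shift linking $S$ to $T$ is congruent to $q$ modulo $p$. If $S=T$, then $p$ divides $q$. If $S$ and $T$ are right-closed and $x_2\ne y_2-q$, then $q$ fails at $\min(x_2,y_2-q)$.
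\item[(b)] A string that occurs twice in $S$, followed within $S$ by two different letters, has length at most $p-2$.
\end{itemize}
\end{lemma}

\begin{proof}
A stretch is determined by any $p$ consecutive letters, and the $p$ rotations of a primitive string are distinct. This gives (a). All factors of length $p$ of $S$ contain each letter equally often, so $p-1$ consecutive letters determine the next one. This gives (b).
\end{proof}

\subsection{Double squares}

We write $\cU=(u,U)$, with $|u|<|U|$, for the FS-double square formed by $u^2$ and $U^2$.

\begin{lemma}[Lam~\cite{Lam}; Deza, Franek and Thierry~{\cite[Lemma 6]{DFT}}]\label{fact}
For an FS-double square $(u,U)$ there are a unique primitive string $u_1$, a unique non-empty proper prefix $u_2$ of $u_1$, and unique integers $e,m$ with $1\le m-e\le e$, such that $u=u_1^{e}u_2$ and $U=u_1^{e}u_2u_1^{m-e}$.
\end{lemma}

\begin{definition}[Notation]
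Let $\cU$ start at position $i$. Put
\[
p=|u_1|,\qquad s=|u_2|,\qquad a=|u|=ep+s,\qquad b=|U|=mp+s,\qquad d=b-a.
\]
Note that $m=2$ exactly when $e=1$. Let $\tilde u_1$ be the suffix of $u$ of length $p$, which is a rotation of $u_1$ different from $u_1$. Let $\pi$ and $\lambda$ be the lengths of the longest common prefix and the longest common suffix of $u_1$ and $\tilde u_1$. Put
\[
A=i+a,\quad C=i+b,\quad L=A-\lambda,\quad M=A+\pi,\quad R=M+b,\quad c=M-L.
\]
Let $E$ be the first position from $i$ on at which $b$ fails, and put
\[
\Lambda=[i,M),\qquad P=[L,R),\qquad W=[L+b,E+b).
\]
The same symbols with primes refer to other FS-double squares.
\end{definition}

The intervals $\Lambda$, $P$ and $W$ extend the three parts of $U^2=u_1^eu_2\cdot u_1^mu_2\cdot u_1^{m-e}$. Consecutive ones share $c$ positions, and $P$ has length $b+c>2p$.

\begin{lemma}\label{basic}
Let $\cU$ be an FS-double square.
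\begin{itemize}
\item[(a)] $c\le p-2$. The intervals $\Lambda,P,W$ are right-closed stretches of period $p$, and $P$ and $W$ are closed.
\item[(b)] $L+p\le C\le E<i+2a\le R-p$. Moreover, $C\le R-a$ and $R\le n-2$.
\item[(c)] If $0<q<b$ and $q\equiv s\pmod p$, then $q$ holds on $[\max(i,L-q),M)$ and fails at $M$. It also fails at $L-q-1$, provided that $L-q-1\ge i$.
\item[(d)] $s$ holds on $[L+p,M+p)$ and fails at $L+p-1$ and at $M+p$.
\item[(e)] An FS-double square starting at $i'>i$ satisfies $i'+2a'>E$. If $i'\ge L$, it satisfies $i'+2a'>R-p$.
\end{itemize}
\end{lemma}

\begin{proof}
The position $A$ is preceded by $\tilde u_1$ and is the start of $u_1$. These two strings are different and contain each letter equally often, so they differ in at least two places. Hence $c\le p-2$. The definitions of $\pi$ and $\lambda$ show that $\Lambda$ is right-closed and $P$ is closed. If $E\ge i+2a$, then $u^2$ occurs again at $C$. The rest of (b) follows from the definitions and from $n\ge C+b=R-\pi+d$. The interval $W$ is a copy of $[L,E)$ that is preceded by the same letter and is not followed by the same letter. So $W$ is closed.

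The shift $a$ links $\Lambda$ to $P$, so it holds on $[i,M)$ and fails at $M$. If $\max(i,L-q)\le x\le M$, then $x+q$ and $x+a$ lie in $P$ and carry the same letter. For $x=L-q-1\ge i$ we have $w[x]=w[x+a]=w[L-1+p]\ne w[L-1]$. This proves (c). Part (d) follows from (c), the period of $P$, and $w[L-1+s]=w[L-1]\ne w[L-1+p]$. Finally, a factor of $[i,E)$ occurs again $b$ positions later, and a factor of $[L,R-p)$ occurs again $p$ positions later. This proves (e).
\end{proof}

\section{Mates of an FS-double square}

In this section $\cU$ and $\cV$ are FS-double squares starting at $i<i'$, and primed symbols refer to $\cV$.

\begin{definition}
We say that $\cV$ is \emph{close} to $\cU$ if
\[
i'+p'\le R-2p\qquad\text{and}\qquad \min(i'+p',\,L+2p)\le E .
\]
If $\cV$ is close to $\cU$, we call it
\begin{enumerate}
\item a \emph{$\gamma$-mate} of $\cU$ if $i'\le M-p$, $p'\ge p$ and $a'=b$;
\item a \emph{$\delta$-mate} of $\cU$ if $i'\le M-p$ and either $p'=b$, or $p'>b$ and $M'=R$;
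\item an \emph{$\eps$-mate} of $\cU$ if $i'\ge L$ and $b'=p$;
\item an \emph{$\eta$-mate} of $\cU$ if $i'\ge L$, $a'\in\{2p,3p,\dots\}$, $M'+a'=R$, $m'=2$ and $s'+\pi'\le p-2$;
\item a \emph{$\theta$-mate} of $\cU$ if $i'\ge L$, $p'=p$ and $M'=R$.
\end{enumerate}
\end{definition}

The $\alpha$-mates and $\beta$-mates of~\cite{DFT} correspond to the case $(P',b')=(P,b)$. Our $\delta$-mates and $\eps$-mates are more restricted than those of~\cite{DFT}.

\begin{lemma}\label{class}
If $\cV$ is close to $\cU$ and $(P',b')\ne(P,b)$, then $\cV$ is a $\gamma$-, $\delta$-, $\eps$-, $\eta$- or $\theta$-mate of $\cU$.
\end{lemma}

We postpone the proof to Section~\ref{pf-class}.

\subsection{Some properties of $\gamma$-mates and $\delta$-mates}

\begin{lemma}\label{gamma}
Let $\cV$ be a $\gamma$-mate of $\cU$ and let $h=b-p'$. Then $C<L'\le M'=E$, and either
\begin{itemize}
\item[(a)] $m'=2$, $s'=h$ and $h+c'\le p-2$, or
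\item[(b)] $h\in\{2p,3p,\dots\}$, $L'=L+h$ and $M'=R-h$.
\end{itemize}
If $m'\ge3$, then $e'=2$ and $2c'+2\le p'$.
\end{lemma}

\begin{proof}
The shift $b=a'$ holds on $[i',M')$ and fails at $M'$, so $M'=E$. Hence $R'>R$, and $P$ and $P'$ do not merge. They share $[A',R)$, so $C'\ge A'+p'>R-p$. Suppose that $C\ge L'$. For $i\le x<i'$, both $x+b$ and $x+b'$ then lie in $P'$, and $w[x]=w[x+b]=w[x+b']$. So $b'$ holds on $[i,C')$ and $u^2$ occurs again, a contradiction. Thus $L+p\le C<L'\le M'<R-p$.

By Lemma~\ref{basic}(c), the shift $h=a'-p'$ holds on $[L'-h,M')$ and fails at both neighbouring positions. If $h<p$, then $e'=1$, and the interval $[L'-h,M'+h)\subseteq P$ has period $h$. Lemma~\ref{fw} gives (a).

Let $h\ge p$. As $h\le b-p$, the $p$ positions from $\max(L,L'-h)$ on show that $h$ links $P$ to itself. So $p$ divides $h$, and $h$ holds on $[L,R-h)$ and fails at both neighbouring positions. This interval meets $[L'-h,M')$, so the two coincide. Since $h=L'-L>p$, we obtain (b).

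If $m'\ge3$, we are in case (b). The stretches $\Lambda'$ and $P$ do not merge, since $i'<L$. They share $[L,M')$, so $h+c'\le p+p'-2$. As $h=(e'-1)p'+s'$ and $p\le p'$, this forces $e'=2$ and $s'+c'\le p-2$. Then $p'=h-s'\ge2p-s'\ge2c'+2$.
\end{proof}

\begin{lemma}\label{delta}
If $\cV$ is a $\delta$-mate of $\cU$ with $p'>b$, then $m'=2$ and $c'<p$.
\end{lemma}

\begin{proof}
We have $a'\le R-i'<2b<2p'$, so $m'=2$. Suppose that $c'\ge p$. By Lemma~\ref{basic}(c), $w[R-p-s']=w[R-p]\ne w[R]=w[R-s']$. But $R-s'\ge i'+p'>C\ge L+p$, so $R-p-s'$ and $R-s'$ both lie in $P$, a contradiction.
\end{proof}

\subsection{Some properties of $\eps$-mates, $\eta$-mates and $\theta$-mates}

Put $L^*=L+(m-2)p$ and $M^*=L^*+c=R-2p-s$.

\begin{lemma}\label{epsilon}
Let $\cV$ be an $\eps$-mate of $\cU$. Then $E'=R-p$ and $i'+p'>R-3p+3p'$. If $i'\ge L^*$, then $i'+p'\ge M^*+2$. If $i'<L^*$, then $i'+p'>R-3p+c+2$.
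\end{lemma}

\begin{proof}
The shift $b'=p$ holds on $[L,R-p)$ and fails at $R-p$, so $E'=R-p$. From $i'+2a'>R-p$ and $a'\le p-p'$ we get $i'+p'>R-3p+3p'$. Also $M'=R'-p>R-2p=M^*+s$. By Lemma~\ref{basic}(d), $s$ holds on $[L^*,M^*)$ and fails at $M^*$. Lemma~\ref{sync}(b), applied in $\Lambda'$, gives $M^*-\max(i',L^*)\le p'-2$. If $i'\ge L^*$, this is the assertion. If $i'<L^*$, it says that $c+2\le p'$, which suffices.
\end{proof}

\begin{lemma}\label{eta}
Let $\cV$ be an $\eta$-mate or a $\theta$-mate of $\cU$, and put $y=C'$ or $y=L'$, respectively. Then $R-p+2\le y\le R$, $p'\ge p$, and $T=[y,y+b')$ is a stretch of period $p$ containing $[R,R+p)$. Some shift congruent to $b'$ modulo $p$ links $P$ to $T$. For an $\eta$-mate, $s'+c'\le p-2$.
\end{lemma}

\begin{proof}
For a $\theta$-mate, $y=R-c'$ and $T\subseteq P'$, and $a'$ links $P$ to $T$. For an $\eta$-mate, $y=R-\pi'-s'$ and $p'=a'-s'>p$. Here $T$ is the copy of $[i',C')\subseteq P$ under the shift $b'$. The interval $[L'-s',M'+s')\subseteq P$ has period $s'<p$, so $s'+c'\le p-2$ by Lemma~\ref{fw}. In both cases $b'>2p$, so $T$ contains $[R,R+p)$.
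\end{proof}

\section{Bounds for the number of FS-double squares}

\begin{definition}
List the FS-double squares of $w$ from left to right. A \emph{family} is a maximal block of consecutive entries with the same $P$ and $b$. We write $t$ for its size, and use the subscripts $1$ and $\omega$ for its first and last members. The \emph{load} of a family is $N=2+3k$, where $k$ is the number of FS-double squares in this family and all earlier ones.
\end{definition}

The members of a family share $p,s,m,c,L,M,R$ and $E$. We call $C$ the \emph{centre} of a member and $i+2a=A+a$ its \emph{end}. Our aim is to show that every family satisfies $N\le R-2p+1$.

\begin{lemma}\label{family}
Every family has the following properties.
\begin{itemize}
\item[(a)] The centres are $t$ distinct points of $[L+p,E]$, each congruent modulo $p$ to a point of $[L,M]$. The ends are $t$ distinct points of $(E,R-p]$, each congruent to a point of $[L+s,M+s]$.
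\item[(b)] $t\le E-C_1+1\le a_1-d_1$. In particular, $t\le s$ if $m=2$.
\item[(c)] If $e_1\le2$, then all members have the same $a$, and $t\le A_\omega-A_1+1\le c+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Each member has $A\in[L,M]$, $C\equiv A$ and $A+a\equiv A+s\pmod p$. Since $c<p$, the end determines $A$, and hence the member. Now (a) and (b) follow from Lemma~\ref{basic}(b). Each member also has $a=A-i<a_1+p$, so $m/2\le e\le e_1$. This gives (c).
\end{proof}

\begin{definition}\label{entry}
The \emph{entry point} of a family is
\[
\varphi=\begin{cases}
A_1-\nu&\text{if } m=2,\\
A_1-c-1&\text{if } e_1=2\text{ and }2c+2\le p,\\
i_1+2p-c-2&\text{otherwise,}
\end{cases}
\]
where $\nu=s$ if $c\ge\max(s,p-s)$, and $\nu=t$ otherwise. The family is \emph{regular} if $N\le\varphi+3t$, and \emph{irregular} otherwise.
\end{definition}

For $m=2$ we have $t\le\nu\le\min(s,c+1)$. Consequently
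\begin{equation}\label{phi}
\varphi\ge i_1+p,\qquad \varphi\ge L-c-1\ \text{ if } m=2,\qquad \varphi\ge i_1+2p-c-2\ \text{ if } m\ge3 .
\end{equation}
The first family is regular, since $\varphi\ge p\ge2$. A later family is regular exactly when the load of the preceding family is at most its entry point.

\subsection{Handling the families}

Let $\cF$ be a family and $\cF'$ the next one. We say that $\cF'$ \emph{begins with a $\gamma$-mate} if its first member is a $\gamma$-mate of the last member of $\cF$, and likewise for the other mates. If $\cF'$ begins with a $\gamma$-mate, Lemma~\ref{gamma} gives
\begin{equation}\label{gam}
C_\omega<L',\qquad t+c'+1\le E-C_1+1,\qquad \varphi'\ge L'-\mu',
\end{equation}
where $\mu'=\min(s',c'+1)$ if $m'=2$, and $\mu'=c'+1$ otherwise.

\begin{lemma}\label{next}
If $N\le\min(C_\omega,R-2p+1)$ and $\cF'$ is irregular, then $\cF'$ begins with a $\gamma$-mate or an $\eps$-mate.
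\end{lemma}

\begin{proof}
Let $\cU$ be the last member of $\cF$ and $\cV$ the first member of $\cF'$. We have $i'+p'\le\varphi'<N\le\min(C,R-2p+1)$. So $\cV$ is close to $\cU$, and $p'<b$, which rules out a $\delta$-mate. By Lemma~\ref{class} it remains to exclude $\eta$-mates and $\theta$-mates. Let $y$ and $T$ be as in Lemma~\ref{eta}.

Suppose that $T$ and $W$ share at least $p$ positions, so that $T\subseteq W$. As $b$ links $P$ to $W$, we have $b'\equiv b\equiv a\pmod p$. Moreover, $y+b'\le E+b<R+a$, so $b'<a+p$ and hence $b'\le a$. Then $i'+p'\ge y-b'+p>R-a\ge C$, a contradiction.

So $T$ and $W$ share fewer than $p$ positions. Since $W$ contains $[R-\pi,R-\pi+d)$, this forces $d=p$ and $R-y<\pi$. In particular, $L+2p-\pi-1>C$. For an $\eta$-mate, $s'<\pi$ and $i'+p'\ge L+2p-s'>C$. For a $\theta$-mate, $c'<\pi$, and \eqref{phi} gives $\varphi'\ge L+2p-c'-2>C$ if $m'\ge3$, and $\varphi'\ge R-2c'-1>R-2p+1$ if $m'=2$. Each case contradicts $\varphi'<N$.
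\end{proof}

Only two kinds of irregular families will occur.

\begin{definition}
An \emph{$\eps$-family} is an irregular family that begins with an $\eps$-mate and follows either a regular family with $m=2$ or an $\eps$-family. An \emph{$(\eps+\gamma)$-family} is an irregular family that begins with a $\gamma$-mate and follows an $\eps$-family.
\end{definition}

\begin{claim}\label{regular}
A regular family satisfies $N\le R-2p+1$. The next family, if there is one, is regular or is an $\eps$-family.
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{reg}
N\le\min(C_\omega,R-2p+1),\qquad\text{and}\qquad N\le\min(M^*,R-3p+c+2)\ \text{ if } m\ge3 .
\end{equation}
Note that $C_\omega\le R-a_\omega\le M^*$ when $m\ge3$. In the first two cases of Definition~\ref{entry}, Lemma~\ref{family}(c) gives
\[
N\le A_1+2t\le A_\omega+t+1\le C_\omega .
\]
If $m=2$, then $A_\omega+t+1\le M+s+1=R-2p+1$. In the second case, $A_\omega+t+1\le M+c+2\le R-3p+c+2$.

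In the third case, let $f=b+c-2p+1-2t$ be the number of points of $[L+p,R-p]$ that are neither centres nor ends. From $i_1\le C_\omega-b-t+1$ we get $N\le C_\omega-f$. The interval $[L+p,R-p]$ has at least $p$ points, while the centres and ends occupy at most $s+c+1$ residues modulo $p$. So $f\ge p-s-c-1$ and $N\le R-3p+c+1$. This proves \eqref{reg}.

Suppose that $\cF'$ is irregular, and apply Lemma~\ref{next}. If $\cF'$ begins with an $\eps$-mate, then \eqref{reg} and Lemma~\ref{epsilon} force $m=2$, so $\cF'$ is an $\eps$-family. If it begins with a $\gamma$-mate, we obtain a contradiction from \eqref{gam} by showing that $N\le L'-\mu'$.

In the third case of Definition~\ref{entry}, no point of $[L',M']$ is a centre or an end. So $f\ge c'+1$ and $N<L'-c'-1$. In the first two cases, $N\le A_\omega+t+1\le L'-d+t$, so we need $t+\mu'\le d$. If $m\in\{2,4\}$, then $t+c'+1\le a-d=s<d$. If $m=3$, then $t\le c+1\le p/2$, and it suffices to check that $\mu'\le p/2$. In case (a) of Lemma~\ref{gamma}, $2\mu'\le s'+c'+1<p$. In case (b), $c'=b+c-2h<c$.
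\end{proof}

\begin{claim}\label{efam}
An $\eps$-family satisfies $m\ge3$, $E\ge L+2p$ and $N\le R-4p+2c+3<R-2p$. The next family, if there is one, is regular, an $\eps$-family, or an $(\eps+\gamma)$-family.
\end{claim}

\begin{claim}\label{egfam}
An $(\eps+\gamma)$-family satisfies $N\le R-2p$. The next family, if there is one, is regular.
\end{claim}

These two claims are proved in Sections~\ref{pf-efam} and~\ref{pf-egfam}.

\subsection{New upper and lower bounds}

\begin{theorem}
A string of length $n\ge7$ contains at most $\lfloor(n-7)/3\rfloor$ FS-double squares.
\end{theorem}

\begin{proof}
We may assume that $\delta(w)\ge1$. The first family is regular. By Claims~\ref{regular}, \ref{efam} and~\ref{egfam} and induction, every family is regular, an $\eps$-family or an $(\eps+\gamma)$-family, and so satisfies $N\le R-2p+1$. For the last family, $N=2+3\delta(w)$. Since $R\le n-2$ and $p\ge2$, we get $2+3\delta(w)\le n-5$.
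\end{proof}

The lower bound uses long blocks of one letter to shift double squares, as in~\cite{BO}. The gain comes from chaining families whose exponents are repeatedly halved.

\begin{theorem}
There are binary strings of every length $n$ that contain $n/3-O(\sqrt{n\log n})$ FS-double squares.
\end{theorem}

\begin{proof}
For $k,\ell\ge1$, take the blocks $y=10^{\ell}$ and $z=10^{\ell-1}$, and let
\[
w=y^{2^k}\,z\,y^{2^k}\,z\,y^{2^{k-1}}\,z\,y^{2^{k-2}}\cdots z\,y^{2}\,z\,y .
\]
Let $m=2^r$ with $1\le r\le k$, and consider the block $z$ followed by $y^mzy^{m/2}$. It is preceded by $y^m$. For $m/2<e<m$, the squares $(y^ez)^2$ and $(y^ezy^{m-e})^2$ both start $e$ blocks before it, because $z$ is a prefix of $y$. For $0\le h<\ell$, both squares are preceded by $0^h$ and both generators end with $0^h$. So two squares of the same lengths start $h$ positions earlier.

The shorter of these shifted squares contains $zy^e1$. This factor can start only at a block $z$ followed by at least $e$ blocks $y$, and no later block $z$ has this property. Hence the shorter square is a rightmost occurrence. So is the longer one, which begins with it. Different triples $(r,e,h)$ give different positions, and therefore
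\[
\delta(w)\ge\ell\sum_{r=1}^k(2^{r-1}-1)=\ell(2^k-k-1),\qquad |w|\le(\ell+1)(3\cdot2^k+k).
\]
For large $n$, choose $2^k$ within a factor $2$ of $\sqrt{n\log n}$, and let $\ell+1=\lfloor n/(3\cdot2^k+k)\rfloor$. Pad $w$ on the left to length $n$, which preserves its FS-double squares. Their number is $n/3-O(nk/2^k+2^k)=n/3-O(\sqrt{n\log n})$.
\end{proof}

\begin{corollary}
Over any alphabet with at least two letters, the maximum number of FS-double squares in a string of length $n$ is $(1/3+o(1))\,n$.
\end{corollary}

\section{Proofs}

\subsection{Proof of Lemma~\ref{class}}\label{pf-class}

By Lemma~\ref{basic}(b) and (e),
\begin{equation}\label{Rp}
R'\ge i'+2a'+p'>E+p'\ge L+p+p' .
\end{equation}
If $P'\ne P$, these two stretches share at most $p+p'-2$ positions. The same is true of $\Lambda'$ and $P$ when $i'<L$.

\case{(A) Case $i'\ge L$.}
Recall that $R-i'\ge2p+p'$. If $M'-i'\ge p+p'-1$, then $\Lambda'$ merges with $P$, and $\cV$ is a $\theta$-mate. So assume that $a'+\pi'=M'-i'\le p+p'-2$. Then $M'<R-p$.

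If $a'\ge p$, then $a'$ links $P$ to itself. Hence $p$ divides $a'$, and the first failure of $a'$ from $i'$ on is at $M'=R-a'$. Thus $a'\ge2p$. Our assumption now gives $p'>p$ and $a'-p'+\pi'\le p-2$. So $m'=2$ and $\cV$ is an $\eta$-mate.

Let $a'<p$. We have $L'>i'\ge L$ and $R-L'\ge R-A'>p+p'$, so $R'<R$. By Lemma~\ref{basic}(e), $R'>R-p+p'$. Thus $[i'+p,i'+p+p')\subseteq P'$, and $p$ links $\Lambda'$ to $P'$. If $b'\ne p$, then $p$ fails at $\min(M',R'-p)\in[L,R-p)$, which is impossible. So $\cV$ is an $\eps$-mate.

\case{(B) Case $i'<L$ and $p'<p$.}
We show that this case does not occur. Here $P'\ne P$, so \eqref{Rp} gives $L'>L$. Comparing $\Lambda'$ with $P$ gives $M'\le L+p+p'-2$. Put $r=p-p'$. If $x\ge\max(L,L'-r)$ and $x+p<\min(R,R')$, then $w[x]=w[x+p]=w[x+r]$. So
\[
\Sigma=\bigl[\max(L,L'-r),\ \min(R,R')-p'\bigr)\quad\text{has period } r .
\]

\sub{(1) $R'<R$.} Then $P'\subset P$, so $b'+c'\le p+p'-2$. The shift $b'$ holds at $L-1$, so $b'\ne p$. If $b'<p$, the positions $[R'-p-p',R'-p)$ show that $p$ links $\Lambda'$ to $P'$. Then $p$ fails at $R'-p\in[L,R-p)$, which is impossible. Thus $q=b'-p$ satisfies $0<q<p'$, and $q+r=b'-p'<p$.

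For $L\le x<\min(C',R-b')$ we have $w[x]=w[x+b']=w[x+q]$. If $C'\le R-b'$, then $[A',C'+q)\subseteq P'$ has period $q$, contrary to Lemma~\ref{fw}. Hence $C'>R-b'$. Therefore $\Delta=[L,R-p)$ has period $q$, and $q$ fails at $R-b'$, because $w[R-b']=w[R]\ne w[R-p]$.

Each of $R-p-L$, $R-p-(L'-r)$ and $R'-p'-L'$ is at least $q+r$. So $\Delta$ and $\Sigma$ share at least $q+r$ positions, and their union has period $g=\gcd(q,r)$. The failure of $q$ shows that the union ends at $R-p$, that is, $R'-p'\le R-p$. Lemma~\ref{fw}, applied to $\Delta\subset P$, gives $m=2$ and $s+c<g$. Applied to $[L',R'-p')\subset P'$, it gives $m'=2$. Thus $a'=q+r$ is a multiple of $g$.

The second half of the shorter square of $\cV$ lies in $\Sigma$, so the whole square has period $g$. Its prefixes $[i',C')$ and $[i',C)$ have copies starting at $i'+b'$ and $i'+b$, where $b-b'=p+s-q>0$. These copies share $\min(2q-s,\,C-i')\ge g$ positions. Hence $[i'+b',C+b)$ has period $g$ and begins as the square does. Since $c<g\le r<p-q$,
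\[
i'+2a'\le R'-p'\le R-p\le C+s+c<C+b-b' .
\]
So the shorter square of $\cV$ occurs again at $i'+b'$, a contradiction.

\smallskip
From now on $R'\ge R$. Then $L'\ge R-p-p'+2$, and $a'\ge L'-i'>p$ by closeness.

\sub{(2) $R\le R'<L+b+p'$.} Here $\Sigma=[L'-r,R-p')$. Put $q=b'-p'-p>0$, and note that $M'+q=R'-p'-p<R-p$. For $L\le x<M'$, Lemma~\ref{basic}(c) gives $w[x]=w[x+b'-p']=w[x+q]$. So $[L,M'+q)$ has period $q$, and it shares at least $q+r$ positions with $\Sigma$. Hence $[L,R-p')\subset P$ has period $r<p$. Its length exceeds $p+r$, contrary to Lemma~\ref{fw}.

\sub{(3) $R'\ge\max(R,L+b+p')$.} The interval $[\max(i',L'-b),\min(M',L+p'))$ has at least $p'$ positions, since $L'<L+b$. It lies in $\Lambda'\cap(P'-b)\cap[i,C)$. So $b$ links $\Lambda'$ to $P'$, and $b\equiv a'\equiv b'\pmod{p'}$. If $b=b'$, then $E\ge C'\ge L'+p'>R-p$, which is false. Hence $E=\min(M',R'-b)$ by Lemma~\ref{sync}(a).

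If $b>b'$, then $M'=E+b-b'\ge L+p+p'$, which is also false. If $b<b'$, then $M'=E\in[L+p,R-p)$. The positions $[M'-p',M')$ then show that $p$ links $\Lambda'$ to $P'$. As $p<b'$, the shift $p$ fails at $M'$, a contradiction.

\case{(C) Case $i'\le M-p$ and $p'\ge p$.}
Here $[i',i'+p)\subseteq\Lambda$. If $A'<L$, then $[A',i'+2a')$ is a copy of a part of $\Lambda$ and contains $[L-1,L+p)$. This is impossible, since $p$ fails at $L-1$. So $A'\ge L$.

\sub{(1) $A'\le R-p$.} Then $a'$ links $\Lambda$ to $P$, so $a'\equiv b\pmod p$. If $a'=b$, then $\cV$ is a $\gamma$-mate. Otherwise $M'=\min(M,R-a')\le M$. So $a'\le M-i'<b$, which gives $a'\le b-p$ and $M'=M$. Now $C'<A'+a'\le R-p$, so $b'$ also links $\Lambda$ to $P$. It holds on $[i',C')$, which contains $\min(M,R-b')$. Hence $b'=b$ and $R'=R$. Then $P$ and $P'$ share $[A',R)$, of length at least $b'>p+p'$. So $(P',b')=(P,b)$, which was excluded.

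\sub{(2) $A'>R-p$.} The shift $b-p$ holds on $[i',M)$ and fails at $M$, and $M+b-p<M'$. Lemma~\ref{sync}(b), applied in $\Lambda'$, gives $i'+p'>M$. By closeness, $[i'+p',i'+p'+p)\subseteq P\cap\Lambda'$. So $p'$ links $\Lambda$ to $P$, and $p'\equiv b\pmod p$. If $p'\ne b$, the first failure of $p'$ gives $M'=\min(M+p',R)$. Since $M'>R-p$, we then have $p'>b$ and $M'=R$. So $\cV$ is a $\delta$-mate.

\case{(D) Case $M-p<i'<L$ and $p'\ge p$.}
We show that this case does not occur. Closeness gives $p'<b-p$, so $P$ has more than $p+p'$ positions. Comparing $\Lambda'$ with $P$ gives $M'<R$. Neither $a'$ nor $b'$ equals $b$, for otherwise $E\ge i'+b>R-p$.

\sub{(1) $P'=P$.} Then $p'=p$, and $q=b-b'=M'-M$ satisfies $0<q\le c'<p$. Both $b$ and $b'$ hold on $[i',L+p)$, so this interval has period $q$. It shares $[L-s',L+q)$ with $[L-s',M'+s')$, which has period $s'$. Hence $[i',L+p)$ has period $s'$. It contains $\Lambda'$, of length at least $p+s'$, contrary to Lemma~\ref{fw}.

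\smallskip
From now on $P'\ne P$. Then $L'>L$ by \eqref{Rp}. As $b'>p+p'$, the stretch $P'$ is not contained in $P$. So $R'>R$ and $L'\ge R-p-p'+2$.

\sub{(2) $a'>b$.} Put $q=a'-b$. The interval $I=[i',A'-p')$ is a copy of $[i'+p',A')\subseteq P$ and has more than $p+q$ positions. So it is a stretch of period $p$. It contains $L-1$, hence $I\subseteq[i',L+p-1)$, and $I$ has fewer than $2p$ positions. Both $a'$ and $b$ hold on $I$, so $I$ has period $q$. By Lemma~\ref{fw}, $p$ divides $q$. Then $I$ has more than $2p$ positions, a contradiction.

\sub{(3) $a'<b$.} If $M'\ge L+p$, the shift $a'$ carries the failure of $p$ at $L-1$ to $L-1+a'$, which therefore is at least $R-p$. Thus
\begin{equation}\label{star}
M'\ge L+p\quad\text{implies}\quad a'>b-p .
\end{equation}
We claim that $i'+p'\le E$. Otherwise closeness gives $M'>i'+p'>E\ge L+2p$. Then $[L+a',L+a'+2p)$ has period $p$, and by \eqref{star} it contains $[L+b-1,L+b+p)$. This is impossible, since $W$ is left-closed.

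Suppose that $R'\ge i'+b+p'$. The positions $[i',i'+p')$ show that $b$ links $\Lambda'$ to $P'$. So $a'\equiv b\pmod{p'}$, whence $a'\le b-p$. As $b\ne b'$, Lemma~\ref{sync}(a) also gives $M'\ge E\ge L+p$. This contradicts \eqref{star}.

Thus $R'<i'+b+p'$, and \eqref{Rp} gives $2a'<b$. So $a'+p'<b$, and $M'<L+p$ by \eqref{star}. Put $x=R-a'-p'$. Then $L\le x\le R-a'-p<M'$ and $L'<x+p<x+p+p'<R$. Using the shifts $p'$, $a'$, $p$, $p'$, $2p$ and $a'$ in turn, we get
\[
w[R]=w[R-p']=w[x]=w[x+p]=w[R-a'+p]=w[R-a'-p]=w[R-p].
\]
This is impossible, since $P$ is right-closed.\qed

\subsection{Proof of Claim~\ref{efam}}\label{pf-efam}

Let $\cF'$ be an $\eps$-family, $\cF$ the preceding family and $\cF''$ the next one, if any. If $\cF$ is itself an $\eps$-family, we may assume by induction that it satisfies the inequalities of the claim.

\case{(A) The load of $\cF$.}
We have $i'_1+p'<N$. If $\cF$ is an $\eps$-family, then $N\le R-3p+c+1$, and Lemma~\ref{epsilon} gives $i'_1\ge L^*$. If $m=2$, this holds because $L^*=L$. Put $\kappa=N-M^*-1$ and $g=E-L-p$. We claim that
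\begin{equation}\label{kappa}
M^*+2\le i'_1+p'\le M^*+\kappa,\qquad \kappa\le\min(s,\,c+1,\,g+1),\qquad 2g>c .
\end{equation}
The first part follows from Lemma~\ref{epsilon}. If $\cF$ is an $\eps$-family, the rest follows from
\begin{equation}\label{kappa-e}
g\ge p\qquad\text{and}\qquad\kappa\le s-2(p-c-1).
\end{equation}
If $\cF$ is regular with $m=2$, then $N\le A_\omega+1+2t-\nu$, so
\begin{equation}\label{kappa-r}
\kappa\le2t-\nu-\pi_\omega\le t-\pi_\omega .
\end{equation}
Here $t\le\min(s,c+1)$ and $t\le\lambda_\omega+1\le g+1$. Since $\kappa\ge2$, we get $g\ge\lambda_\omega>\pi_\omega$, and so $2g>c$.

\emph{For the rest of the paper we write $L$ and $M$ for $L^*$ and $M^*$.} This changes nothing when $m=2$. Thus $[L,R)\subseteq P$ and $R=M+2p+s$. The stretch $W$ starts at $R-c$, has length $p+g$, and begins as $[L,R)$ does. Hence
\begin{equation}\label{copy}
2p+s\quad\text{holds on}\quad[L,\min(R,L+p+g)).
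\end{equation}

\case{(B) The load of $\cF'$.}
We have $b'=p$ and $E'=R-p=M+p+s$. Put $z=E'-L'$ and $\xi=R'-p'-E'$. Then
\[
z+\xi+p'=p+c',\qquad M'=M+s+\xi+p',\qquad W'=[R'-c',R),
\]
and $W'$ has length $z$. By \eqref{kappa},
\begin{equation}\label{A1}
L'\le A'_1\le i'_1+p-p'\le M+\kappa+p-2p'\le E'-2p' .
\end{equation}
So $z\ge2p'$. As $A'_1+a'_1>E'$, we also get $a'_1>2p'$, and so $m'\ge3$.

By Lemma~\ref{family}(a), counting ends gives $t'\le\xi$. The centres lie among $z-p'+1>p'$ consecutive points and miss $p'-c'-1$ residues, so $t'\le z-2p'+c'+2$. Therefore
\begin{equation}\label{Np}
N'\le R-2p+1+3t'\le R-2p+1+2\xi+(z-2p'+c'+2)=R'-4p'+2c'+3 .
\end{equation}
This proves the inequalities of the claim.

\case{(C) The string after $R$.}
Extend $P$ to a two-sided infinite string of period $p$. The stretch $P'$ and its two neighbouring positions lie in $P$. So in this extension the translates $P'+kp$ are closed stretches, and consecutive ones share $c'$ positions. We distinguish two cases.

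\sub{The short case: $c\le2p'-c'-2$.} By \eqref{kappa}, $N\le i'_1+p'-1+\kappa\le i'_1+3p'-c'-2$. Moreover, $i'_1+t'-1\le E'-p$ and $t'\le\xi$. Together with \eqref{A1}, this gives
\begin{equation}\label{short}
N'\le E'-p+3p'-c'-1+2\xi=R'-z+p'-1,\qquad L'-p<M-c' .
\end{equation}

\sub{The long case: $c\ge2p'-c'-1$.} Let $k=\min(c,z)$. By Lemma~\ref{basic}(d), the interval $[M+p-k,M+p)$ is a copy of $[E'-k,E')\subset P'$ followed by a different letter. So it is a right-closed stretch of period $p'$. As $k+c'\ge2p'-1$, it shares at least $p'$ positions with a translate of $P'$, and hence ends where that translate ends. Both $M+p$ and $M'=R'-p$ lie strictly between $E'-p$ and $E'$, so they are equal.

Thus $[L+p-1,M+p)\subseteq P'-p$. By Lemma~\ref{basic}(d) again, $[L+p+s,E')$ is a left-closed stretch of period $p'$, so it starts at $L'$. Writing $v=p-s$, we have
\begin{equation}\label{long}
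M'=M+p,\qquad L'=L+p+s,\qquad c=z=s+c',\qquad \xi=v-p' .
\end{equation}

\smallskip
In both cases $c+c'-z<g$. In the short case the left side is negative, and in the long case it is $c'<p'<g$. So $M+\xi+p'<L+p+g$. The closed interval $[M,M+\xi+p']$ lies in $P'-p$, and \eqref{copy} shows that
\begin{equation}\label{after}
[R,\,R+\xi+p']\quad\text{has period } p' .
\end{equation}

\case{(D) The next family.}
Suppose that $\cF''$ is irregular, so that $i''_1+p''\le\varphi''<N'$. By (B), its first member is close to the last member of $\cF'$. By Lemma~\ref{class}, it suffices to exclude $\delta$-mates, $\eta$-mates and $\theta$-mates.

\sub{(1) A $\delta$-mate.} If $p''>b'$, then Lemma~\ref{delta} and \eqref{phi} give $\varphi''\ge R'-2c''-1>R'-2p'>N'$, a contradiction. Let $p''=b'=p$. Then $\Lambda''$ merges with $P$. So $M''=R$, and $P''$ has the same factors of length $p$ as $P$. The shorter square of the last member of $\cF'$ is a factor of $P$ of length $2p-2d'_\omega$, and it cannot occur in $P''$. Hence $b''+c''\le3p-2d'_\omega-2$. So $m''=2$, and
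\[
i''_1+p''\ge R-c''-s''>R-p+2d'_\omega .
\]
But $t'\le C'_\omega-L'-p'+1\le d'_\omega<p$, so \eqref{Np} gives $N'\le R-p+2d'_\omega$, a contradiction.

\sub{(2) An $\eta$-mate or a $\theta$-mate.} The stretch $T$ of Lemma~\ref{eta} and the stretch $W'$ both contain $[R',R'+p')$, so $T\subseteq W'$. We first show that $\varphi''\ge R'-z+p'$.

For a $\theta$-mate, $P''=W'$, so $c''=c'$ and $b''=z-c'$. Then $i''_1+p'\ge L''-b''+2p'=R'-z+2p'$.

For an $\eta$-mate, $s''+c''<p''$, so $\varphi''=A''_1-t''=C''_1-p''-t''$. The inclusion $T\subseteq W'$ gives $C''_1\ge R'-c'$. The interval $[C''_\omega,C''_\omega+b'')$ is also a copy of a part of $P'$ and contains $[R',R'+p')$, so it too lies in $W'$. Thus $C''_1+t''-1+b''\le R$. It follows that
\[
\varphi''\ge2C''_1+a''-1-R\ge R'-z-c'+a''-1>R'-z+p' .
\]

In the short case we now have a contradiction with \eqref{short}. In the long case, let $X=[R-c',R-c'+v+\kappa-1)$. By \eqref{kappa} and \eqref{copy}, $X$ is a copy of $[L+s,L+p+\kappa-1)$, which is an initial part of $P'-p$. So $X$ and $W'$ are both copies of initial parts of $P'$.

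Suppose that $X$ has at least $z+p'$ positions. For a $\theta$-mate, the shift $b''=s$ then holds on all of $W'=P''$, and in particular at $E''$, which is impossible. For an $\eta$-mate, the shorter square has period $p'$, begins with the string carried by $T\subseteq W'$, and has length $b''+s''<b''+p'$. So it occurs again in $X$, which is also impossible. Hence $v+\kappa\le z+p'$. Since $R'=M+2p=M+2v+2z-2c'$, we obtain
\[
N'\le M+1+\kappa+3(v-p')\le R'-z+2c'+1-2p'<\varphi'',
\]
a contradiction.\qed

\subsection{Proof of Claim~\ref{egfam}}\label{pf-egfam}

We keep the notation of Section~\ref{pf-efam}, and suppose that $\cF''$ is irregular and begins with a $\gamma$-mate. By Lemmas~\ref{gamma} and~\ref{family}(c), all its members have $a''=p$, and $t''\le c''+1$. We have $M''=E'$, and we put $h=p-p''$. The shift $p''$ holds on $[L'',R+d''-p'')$, by the period of $P''$.

\case{(A) The shape of $\cF''$.}
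Suppose that case (a) of Lemma~\ref{gamma} holds. The shift $p''$ carries the failure of $p'$ at $R'-p'$ to $R+\xi-h$. By \eqref{after}, $\xi<h$. So $t'<h$, and \eqref{Np} gives $N'\le E'-p+3h-2$. Since $3h+2c''<3p'<p$, this is less than $E'-2c''-1\le\varphi''$, a contradiction. Hence case (b) holds:
\[
h=\xi+p'\ge2p',\qquad L''=L'+h,\qquad R'+p''=R .
\]

Suppose that $d''>p''$. Then $e''=2$, so $p'\le p''<h$. The shift $p''$ carries the failure of $p'$ at $R-p'$ to $R-p'+p''$, contrary to \eqref{after}. Hence $d''=p''$ and $b''=p+p''$.

Suppose that we are in the short case. The shift $b''$ holds on $[L'-1,L'+p)$. So
\[
Y=[L'+b'',L'+b''+p)=[R-c',R-c'+p)
\]
is a left-closed stretch of period $p'$. The factor $[M,M+p')\subseteq[L'-p,L')$ occurs in $Y$ at $M+p+b''$ and, by \eqref{copy}, at $R$. So $s\equiv p''\pmod{p'}$. As $L'-p=M-c'+s-p''$, inequality \eqref{short} gives $s-p''\le-p'$, that is, $M'\le M+p-p'$. If $c>c'$, then $p'$ holds at $M-c'-1\ge L$, and by \eqref{copy} it holds at $R-c'-1$. This is impossible, since $Y$ is left-closed. If $c\le c'$, then $M'<L+p$, and \eqref{copy} carries the positions $M'-p'$ and $M'$ into $Y$. This is also impossible, since $p'$ fails at $M'-p'$.

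So we are in the long case, and \eqref{long} gives
\[
h=v,\quad p''=s,\quad b''=p+s,\quad L''=L+2p,\quad c''=c-v,\quad R''=R+s .
\]
In particular, $v\ge2p'$ and $v+t''\le c+1$.

\case{(B) The load of $\cF''$.}
Put $\tau=E''-C''_1+1$. By Lemma~\ref{family}(b), $t''\le\tau\le v$. We claim that
\begin{equation}\label{relief}
\kappa\le2(c+1-\tau)-s .
\end{equation}
If $\cF$ is an $\eps$-family, this follows from \eqref{kappa-e} and $\tau\le v$.

Let $\cF$ be regular with $m=2$. Since $c\ge\max(s,v)$, we have $\nu=s$, and $\kappa\le2t-s$ by \eqref{kappa-r}. The intervals $[C_1,C_1+b)$ and $[i''_1,E''+a)$ have period $a=b''$ and length at least $b$. Both start in $[L+p,M+p]$, so they share at least $b-c>a$ positions, and their union has period $a$. The shorter square of the first member of $\cF$ does not occur at $C_1$, so $E''<C_1+a$. As $C''_1\ge L''+s=L+p+a$, we get $\tau\le A_1-L\le c+1-t$. This proves \eqref{relief}.

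Since $t'\le v-p'$ and $M=L''-s+c'-2v$,
\begin{equation}\label{Npp}
N''\le M+1+\kappa+3(v-p'+t'')=L''+v-s+c'+1-3p'+\kappa+3t'' .
\end{equation}
Substituting \eqref{relief} and $c=s+c'$, we obtain
\[
N''\le L''+v+3t''-2\tau-3<L''+c=R''-2p'' .
\]
This is the inequality of the claim. Averaging \eqref{relief} with $\kappa\le s$ gives $\kappa\le c+1-\tau$. Substituting this into \eqref{Npp}, and using $v+t''\le s+c'+1$, we also obtain
\begin{equation}\label{NC}
N''\le L''+s+2t''-\tau-3<C''_\omega-(\tau-t'') .
\end{equation}

\case{(C) The next family.}
We mark the symbols of the family after $\cF''$ with hats, and suppose that this family is irregular. By Lemma~\ref{next}, it begins with a $\gamma$-mate or an $\eps$-mate. For a $\gamma$-mate, \eqref{gam} gives $C''_\omega<\hat L$ and $\tau-t''\ge\hat c+1$. Then \eqref{NC} yields $N''<\hat L-\hat c-1\le\hat\varphi$, a contradiction.

For an $\eps$-mate, $\hat b=s$ and $\hat E=R''-s=R$. From $\hat\imath_1+\hat p<N''<R-s$ we get $\hat L\le\hat\imath_1+s-\hat p<R-2\hat p$. The stretch $\hat P$ contains $R$, so it does not merge with $W'=[R-c,R)$. Hence $\min(R-\hat L,c)\le p'+\hat p-2$. Both $R-\hat L$ and $c\ge s$ exceed $2\hat p$, so $\hat p<p'$. As $c\ge2p'$, it follows that $R-\hat L\le p'+\hat p-2$.

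The failure of $\hat p$ at $\hat L-1$ therefore involves two positions of $W'$. The shift $s=p''$ copies $W'$ to $[R-c',R+s)$, which thus has period $p'$. If $x=\hat L-1+s-p'$ were at least $R-c'$, then $\hat p$ would fail at $x$. This is impossible, because $\hat L\le x$ and $x+\hat p<\hat L+s\le\hat R$. So $c-p'\le R-\hat L$, and hence $c\le2p'+\hat p-2$. Now \eqref{Npp}, with $\kappa\le s$ and $v+t''\le c+1$, gives
\[
N''<M+s+3p'+3\hat p .
\]
On the other hand, Lemma~\ref{epsilon} and $v\ge2p'$ give
\[
\hat\imath_1+\hat p>R''-3s+3\hat p=M+s+2v+3\hat p>N'',
\]
a contradiction.\qed

\end{document}
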